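\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
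\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Lef}{Lef}

\title[Holomorphic torsion and the geometric zeta function]
{Holomorphic torsion and the geometric zeta function:\\
a short proof of the theorem of Moscovici and Stanton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Ray and Singer [R-S] attached to a Hermitian holomorphic bundle over a compact Hermitian manifold its holomorphic torsion $\tau$, a weighted alternating product of determinants of Dolbeault Laplacians. On a Riemann surface they related it to the Selberg zeta function, and Fried [F] found the corresponding formula for compact quotients of the complex ball. Spaces of higher rank were treated by Deitmar [De;I], [De;II] and by Moscovici and Stanton [M-S]. Our subject is the main theorem of [M-S].

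Let $X=\Gamma\backslash G/K$ be a compact Hermitian locally symmetric manifold with $G$ simple, $\V$ the holomorphic bundle given by an irreducible representation of $K$, and $\F$ the flat bundle given by a unitary representation $\varphi$ of $\Gamma$. The geometric zeta function of [M-S] is
\begin{equation}\label{Z}
Z_{\V,\F}(z)=\exp\Bigl(-\sum_{[\gamma]\in\cE_1(\Gamma)}
\Tr\varphi(\gamma)\,\chi_\gamma(\V)\,\frac{e^{-z\ell_\gamma}}{\mu_\gamma}\Bigr).
\end{equation}
Each class $[\gamma]$ determines a family of closed geodesics, of length $\ell_\gamma$ and generic multiplicity $\mu_\gamma$, and $\chi_\gamma(\V)$ is a characteristic number of this family (see \S2). Theorem 9.1 of [M-S] says that $Z_{\V,\F}$ continues meromorphically to $\C$ and that
\[
Z_{\V,\F}(z)\sim\tau(X,\V,\F)^2\,k\,z^\nu\qquad(z\to0).
\]
Here $\nu$ differs from $\sum(-1)^qq\,h^{0,q}(X,\V\otimes\F)$ by a universal multiple of the arithmetic genus, and $k$ is given by regularized determinants. It is assumed there that $G$ has one class of cuspidal maximal parabolic subgroups. It is also assumed that certain virtual representations of a subgroup $K_M\subset K$ extend to $K$; this hypothesis is called the \emph{Ansatz}. The proof uses Fourier inversion of invariant integrals, discrete series characters, Harish-Chandra's limit formula, the Plancherel formula, and a separate evaluation of $\chi_\gamma(\V)$ in terms of roots and Haar measures.

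We give a short proof (Theorem \ref{main}) that uses none of these tools. It rests on three observations.
\begin{enumerate}
\item The Ansatz always holds. The extension is an explicit sum over the Weyl group (\S1).
\item Integration over a horocycle turns the heat kernel of this extension into a Gaussian times a Dolbeault heat kernel. The local index theorem then produces $\chi_\gamma(\V)$ in the form in which it is defined (\S3).
\item The contribution of the identity can be read off from the elementary heat kernel of the complex group $G_\C$ (\S4).
\end{enumerate}
Besides removing the Ansatz from the hypotheses, this gives $\nu$ in closed form. It also gives the meromorphic continuation for every simple Hermitian $G$, as proposed in [M-S, \S10(3)].

We disagree with the source in two places. The formula for the constant $k$ printed in [M-S] needs correction, as Riemann surfaces already show, and we prove the theorem with the corrected constant. Also, observation (1) contradicts the negative assertions of the appendix [Fr]. Both points are explained in \S6.

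The general plan, to factor $Z_{\V,\F}$ into Selberg functions and realize these as determinants on virtual bundles, is that of [F] and [M-S]. Shen [Sh] carried out the same plan for real torsion, obtaining his virtual bundles from the classification and his orbital integrals from Bismut's formula [Bi]. Deitmar [De;II] takes $\Gamma$ neat, continues his Selberg functions by a Lefschetz formula for $\fn$-cohomology, and interprets the local factor as an $L^2$-torsion. Our Weyl group sum is related to K\"ohler's expansion of the torsion of the compact dual as a sum over noncompact roots [K]. Lemma \ref{descent} is Harish-Chandra's descent, and the treatment of orbital integrals as localized indices is found in [W-W] and [H-W]. Proposition \ref{diag} is a form of Bismut's formula at the identity element; we prove it by Flensted-Jensen's method of reduction to the complex group [FJ].

\section{Lie-theoretical preliminaries}

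Let $G$ be a connected noncompact simple matrix group of Hermitian type, stable under $g\mapsto g^*$. Let $K$ be its subgroup of unitary elements, $\fg=\fk\oplus\fp$ the Cartan decomposition, and $\wt X=G/K$, with base point $o$. Fix a maximal torus $T\subset K$ and put $\fh=i\mathfrak t$. Choose positive roots $\Delta^+=\Delta_c^+\cup\Delta_n^+$ so that $\Delta_n^+$ is the set of weights of the holomorphic tangent space $\fp_+$, and write $\rho=\rho_c+\rho_n$ for their half sum. Let $W_K$ be the Weyl group of $K$ and $\eps$ its sign character. We identify elements of the representation ring $R(K)$ with their characters, viewed as functions on $T$ or on $\fh$, and we write $\wedge_{-1}=\sum(-1)^q\wedge^q$.

Let $\beta$ be the highest root. It is long, and it is the highest weight of the irreducible $K$-module $\fp_+$. Complete its coroot $H\in\fh$ to an $\mathfrak{sl}_2$-triple $(e_+,H,e_-)$ with $e_-=e_+^*$, and put $X_\kappa=e_++e_-\in\fp$. We scale the Killing form so that $|H|=|X_\kappa|=1$. Every weight then splits orthogonally as
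\[
\xi=\xi'+\xi(H)\,\beta/2,\qquad |\xi|^2=|\xi'|^2+\xi(H)^2 .
\]

A positive root $\alpha\ne\beta$ has $\alpha(H)\in\{0,1\}$. Let $\Delta_c^j\subset\Delta_c^+$ and $\Delta_n^j\subset\Delta_n^+$ consist of the roots with $\alpha(H)=j$. If $\alpha(H)=1$ then $\beta-\alpha=-s_\beta\alpha$ is again a root, so
\begin{equation}\label{bij}
\alpha\mapsto\beta-\alpha\quad\text{is a bijection}\quad\Delta_c^1\to\Delta_n^1 .
\end{equation}
The centralizer $L$ of $H$ in $K$ is connected, and its Weyl group $W_L$ is the stabilizer of $\beta$ in $W_K$. Let $\fp_+^0$ and $\bar\fn^c$ be the $L$-modules spanned by the root vectors for $\Delta_n^0$ and for $-\Delta_c^1$. Let $K_M$ be the centralizer of $X_\kappa$ in $K$. It fixes $e_+$ and $e_-$ separately, so it is the kernel of the character $e^\beta$ of $L$.

Let $M\subset G$ be the centralizer of the triple, $\fm$ its Lie algebra and $\fp_M=\fm\cap\fp$. Under the triple, $\fg_\C$ is the sum of $\mathfrak{sl}_2$, of $\fm_\C$, and of two-dimensional modules. Hence the centralizers of $H$ and $X_\kappa$ in $\fg_\C$ are $\C H\oplus\fm_\C$ and $\C X_\kappa\oplus\fm_\C$. The positive roots of $\fm$ are therefore $\Delta_c^0\cup\Delta_n^0$, and by \eqref{bij} their half sum is $\rho'$. The space $\wt X_M=M/K_M$ is Hermitian symmetric (possibly a point), with holomorphic tangent space $\fp_+^0$.

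Fix an irreducible representation $V$ of $K$ with highest weight $\lambda$, and put $\Lambda=\lambda+\rho$. This weight is integral because $G$ is linear. The set $W_\kappa=\{w\in W_K: w^{-1}\Delta_c^0\subset\Delta_c^+\}$ represents the cosets $W_L\backslash W_K$. Grouping the terms of Weyl's character formula by cosets gives Kostant's identity
\begin{equation}\label{kostant}
V\otimes\wedge_{-1}\bar\fn^c=\sum_{w\in W_\kappa}\eps(w)\,\sigma_w\qquad\text{in }R(L),
\end{equation}
where $\sigma_w$ is irreducible with highest weight $w\Lambda-\rho$. We put $c_w=(w\Lambda)(H)\in\mathbb Z$.

For $\sigma\in R(L)$ define
\begin{equation}\label{lift}
\wh\sigma=\sum_{u\in W_K/W_L}u\left(\frac{\sigma\,\Phi}{\prod_{\alpha\in\Delta_c^1}(1-e^{-\alpha})}\right),
\qquad
\Phi=e^\beta\prod_{\alpha\in\Delta_n^+,\ \alpha\ne\beta}(1-e^\alpha).
\end{equation}
Put also $D_c=\prod_{\Delta_c^+}(e^{\alpha/2}-e^{-\alpha/2})$ and $D_n=e^{-\rho_n}\prod_{\Delta_n^+}(1-e^\alpha)$.

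\begin{proposition}\label{ansatz}
{\rm(i)} $\wh\sigma\in R(K)$. If $\sigma$ is irreducible with highest weight $\xi-\rho$, then
\begin{equation}\label{lift2}
\frac{D_c\,\wh\sigma}{D_n}=\sum_{u\in W_K}\eps(u)\,u\Bigl(\frac{e^{\xi+\beta}}{1-e^\beta}\Bigr).
\end{equation}

{\rm(ii)} $\wh\sigma|_{K_M}=\wedge_{-1}\fp_+^0\otimes\sigma$.

{\rm(iii)} If $Y\in\fp$ is not $K$-conjugate to $|Y|X_\kappa$, then $\wh\sigma$ vanishes on the centralizer $K_Y$ of $Y$ in $K$.

{\rm(iv)} If all roots have the same length, then
$\sum_q(-1)^qq\,\wedge^q\fp_+\otimes V=-\sum_{w\in W_\kappa}\eps(w)\,\wh\sigma_w$.
\end{proposition}

\begin{proof}
(i) For irreducible $\sigma$, Weyl's formula for $L$ turns \eqref{lift} into
\[
\wh\sigma=\sum_{u\in W_K}u\left(\frac{e^{\xi-\rho}\,\Phi}{\prod_{\Delta_c^+}(1-e^{-\alpha})}\right),
\]
which is \eqref{lift2}. Expand $e^{\xi-\rho}\Phi$ in characters of $T$. By Weyl's formula for $K$, each of them contributes either zero or, up to sign, an irreducible character of $K$.

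(ii) For $\alpha\in\Delta_n^+$ let $T_\alpha\subset T$ be the kernel of $e^\alpha$. No compact root is proportional to $\alpha$, so the denominators in \eqref{lift} are nonzero on a dense subset of $T_\alpha$. On the other hand $u\Phi$ vanishes on $T_\alpha$ unless $u\beta=\alpha$. Hence
\begin{equation}\label{short}
\wh\sigma|_{T_\alpha}=0\qquad\text{if }\alpha\notin W_K\beta ,
\end{equation}
and on $T_\beta$ only the term $u=1$ survives. There $e^{\beta-\alpha}=e^{-\alpha}$, so by \eqref{bij} its denominator cancels the factors of $\Phi$ indexed by $\Delta_n^1$. What remains is $\sigma\prod_{\Delta_n^0}(1-e^\alpha)$. Every element of $K_M$ is $L$-conjugate to an element of $T_\beta$, and (ii) follows.

(iii) Suppose that $Y\ne0$, $k\in K_Y$ and $\wh\sigma(k)\ne0$. Conjugating $k$ and $Y$, we may take $k\in T$. Since $k$ fixes a nonzero vector of $\fp$, it lies in some $T_\alpha$, and by \eqref{short} we may take $\alpha=\beta$. By (ii), $k$ fixes no nonzero vector of $\fp_M$. So the only $k$-fixed vectors of $\fp$ that commute with $X_\kappa$ are its multiples.

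Choose $Y'$ in the orbit of $Y$ under the centralizer of $k$ in $K$ so as to maximize $\langle Y',X_\kappa\rangle$. Then $[Y',X_\kappa]$ is orthogonal to the Lie algebra of this centralizer. It also belongs to that Lie algebra, so it is zero. Thus $Y'=\pm|Y|X_\kappa$, and the element $\exp(\pi iH/2)\in T$ changes the sign.

(iv) The weights of $\fp_+$ now all have the length of its highest weight, so $W_K\beta=\Delta_n^+$. For $\sigma=V\otimes\wedge_{-1}\bar\fn^c$ the denominator in \eqref{lift} cancels, and
\[
\wh\sigma=V\sum_{u\in W_K/W_L}u\Phi
=-V\,\frac{d}{dy}\Big|_{y=1}\prod_{\Delta_n^+}(1-ye^\alpha)
=-V\sum_q(-1)^qq\,\wedge^q\fp_+ .
\]
Now apply \eqref{kostant}.
\end{proof}

Parts (i) and (ii) imply the Ansatz [M-S, (5.3)], for each $w$ separately.

Let $\Omega$ and $\Omega_M$ be the Casimir elements of $\fg$ and $\fm$, and put $\cC=\Omega+|\rho|^2$. On the bundle given by $\wedge^\bullet\fp_+\otimes V$, the operator $\sqrt2(\bar\partial+\bar\partial^*)$ is the Dirac operator twisted by $V\otimes e^{\rho_n}$. By Parthasarathy's formula [P] its square is $|\Lambda|^2-\cC$. The Laplacian on $\V$-valued $(0,q)$-forms is therefore
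\begin{equation}\label{box}
\square_q=a\,(|\Lambda|^2-\cC),
\end{equation}
with $a=\frac12$. Rescaling the metric changes only the constant $a$. We allow any $a>0$, so that the Killing metric of [M-S] is included; lengths and volumes always refer to the metric with $|X_\kappa|=1$. If $\sigma$ is irreducible with highest weight $\xi-\rho$, the same formula on $\wt X_M$, with coefficients in $\sigma$, reads
\begin{equation}\label{boxM}
\cD^2=|\xi'|^2-|\rho'|^2-\Omega_M,\qquad\cD=\sqrt2(\bar\partial+\bar\partial^*).
\end{equation}

\section{The Geometric Zeta Function}

Let $\Gamma\subset G$ be discrete, cocompact and torsion-free, let $X=\Gamma\backslash\wt X$, and let $\varphi:\Gamma\to U(F)$ be finite-dimensional. For the following standard facts see [D-K-V]. Every $\gamma\ne e$ in $\Gamma$ is conjugate in $G$ to an element $m\exp Y$ with $0\ne Y\in\fp$ and $m\in K_Y$. When considering a single class we conjugate $\Gamma$ so that $\gamma=m\exp Y$. The centralizer $\Gamma_\gamma$ commutes with both $m$ and $Y$, and acts cocompactly on the union $\wt X_\gamma$ of the axes of $\gamma$. The quotient $X_\gamma$ is filled by closed geodesics of length $\ell_\gamma=|Y|$, and the generic orbit of the geodesic flow on $X_\gamma$ has least period $\ell_\gamma/\mu_\gamma$. Let $\fn$ be the sum of the positive eigenspaces of $\ad Y$, and put
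\[
\cP_\gamma=\det(1-\Ad\gamma^{-1}\mid\fn)>0 .
\]

The set $\cE_1(\Gamma)$ consists of the classes for which one can take $Y=\ell_\gamma X_\kappa$, that is, those conjugate into the Cartan subgroup $T_\beta\exp\R X_\kappa$. For such a class $\wt X_\gamma=\R\times\wt X_M^m$, where $\wt X_M^m$ is the fixed set of $m$, and the flow translates the first factor. Its orbit space in $X_\gamma$ is a compact complex orbifold $\wh X_\gamma$. The holomorphic normal bundle $\mathcal N_+$ of $\wt X_M^m$ in $\wt X_M$ descends to $\wh X_\gamma$. So does the homogeneous bundle on $\wt X_M$ given by any $L$-module $\sigma$, and we let $\gamma$ act on its fibres through the Cayley transform $\gamma_c=m\exp(\ell_\gamma H)$. With $\ch(\cdot)(g)$ denoting the equivariant Chern character, set
\begin{equation}\label{chi}
\Lef_\gamma(\sigma)=\left\{\frac{\Td(\wh X_\gamma)\,\ch(\sigma)(\gamma_c)}{\ch(\wedge_{-1}\mathcal N_+^*)(m)}\right\}[\wh X_\gamma],
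\qquad
\chi_\gamma(\V)=-\frac{\Lef_\gamma(V\otimes\wedge_{-1}\bar\fn^c)}{\cP_\gamma}.
\end{equation}
The zeta function is now defined by \eqref{Z}.

\begin{remark}
This is the function of [M-S, Theorem 9.1]. The weight \eqref{chi} is [M-S, (3.1)], with the action of $\gamma$ used in (3.4) there and the overall sign introduced in (3.12). Their $\mathcal V_+$ is the bundle given by $\bar\fn^c$, and their exponent $\alpha_\R(\ell_\gamma\wh X_\kappa)$ is our $\ell_\gamma$. The shorter expression [M-S, (2.5)] results from cancelling the factor belonging to $\mathcal V_+$. When $\dim\wh X_\gamma>0$, the remaining factor $\det(I-P_{\mathcal V_-}(\gamma))$ must be read as the class $\ch(\wedge_{-1}\mathcal V_-)(\gamma)$, inside the braces.
\end{remark}

As in [M-S], the torsion of $\V\otimes\F$ is normalized by $\tau(X,\V,\F)^2=\prod_q({\det}'\square_q)^{(-1)^qq}$, where ${\det}'$ is the zeta-regularized product of the nonzero eigenvalues. We write $h^{0,q}=\dim\ker\square_q$ for the Hodge numbers of $\V\otimes\F$, and $\chi_a(X,\F)=\chi_a(X)\dim F$, where $\chi_a(X)=\chi(X,\mathcal O_X)$.

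\section{Orbital integrals of heat kernels}

We use three standard facts about the heat equation. The first two concern an invariant operator of Laplace type on a homogeneous bundle over a simply connected symmetric space of nonpositive curvature; $r$ denotes distance and $C$ a large constant.

\smallskip
(H1) The heat kernel, and each of its derivatives, is $O(t^{-C}e^{Ct-r^2/(Ct)})$ for $t>0$ (see [C-G-T]).

(H2) For smooth initial data of at most exponential growth, integration against the kernel gives the only solution of at most exponential growth, locally uniformly in $t\ge0$. (Uniqueness follows from the maximum principle for $|u|^2$, with barriers $e^{At}\cosh Br$.)

(H3) \emph{Local index theorem} ([Pa]; [B-G-V, Chapter 6]). Let $m$ be a holomorphic isometry of a K\"ahler manifold, lifted isometrically to a Hermitian holomorphic bundle $\sigma$. As $t\to0$, the supertrace $\str[me^{-t\cD^2}](y,y)\,dy$ converges as a distribution to integration, over the fixed set of $m$, against the Chern--Weil form of $\Td\cdot\ch(\sigma)(m)/\ch(\wedge_{-1}\mathcal N_+^*)(m)$. The statement is local, so it applies to $\wt X_M$.
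\smallskip

Sections of the bundle given by a $K$-module $E$ are functions $u:G\to E$ with $u(gk)=k^{-1}u(g)$. Write
\[
(e^{t\cC}u)(g)=\int_Gh_t(g')\,u(gg')\,dg',\qquad k^E_t=\tr h_t ,
\]
where Haar measure is Riemannian measure on $G/K$ times probability measure on $K$. Traces extend additively to $E\in R(K)$. Summing the kernel over $\Gamma$ gives Selberg's formula on $X$:
\begin{equation}\label{selberg}
\Tr(e^{t\cC}\mid E\otimes\F)=\dim F\,\vol(X)\,k^E_t(e)+\sum_{[\gamma]\ne[e]}\Tr\varphi(\gamma)\,O_\gamma(E,t),
\end{equation}
where $O_\gamma(E,t)=\int_{\Gamma_\gamma\backslash G}k_t^E(g^{-1}\gamma g)\,dg$. The displacements of the elements $\gamma\ne e$ are bounded below, and orbits of $\Gamma$ grow at most exponentially. So (H1) gives
\begin{equation}\label{bound}
\sum_{[\gamma]\ne[e]}|O_\gamma(E,t)|\le\int_{\Gamma\backslash G}\sum_{\gamma\ne e}|k_t^E(g^{-1}\gamma g)|\,dg\le Ce^{Ct-1/(Ct)} .
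\end{equation}

Fix $\gamma=m\exp Y$. Let $G_Y$ be the centralizer of $Y$ in $G$, let $\Omega_Y$ be its Casimir element, and let $N=\exp\fn$. The character $\delta(g)=|\det(\Ad g\mid\fn)|^{1/2}$ of $G_Y$ has differential $\langle\rho_Y,\cdot\rangle$ for a central vector $\rho_Y$. Put
\[
\cC_Y=\Omega_Y+|\rho|^2-|\rho_Y|^2,
\]
and let $h_t^Y$ be the kernel of $e^{t\cC_Y}$ on the bundle over $G_Y/K_Y$ given by $E|_{K_Y}$.

\begin{lemma}\label{descent}
$\displaystyle O_\gamma(E,t)=\frac1{\delta(\gamma)\,\cP_\gamma}\int_{\Gamma_\gamma\backslash G_Y}\tr h_t^Y(g^{-1}\gamma g)\,dg$.
\end{lemma}

\begin{proof}
Normalize $dn$ so that Haar measure on $G=G_YNK$ is $dg\,dn\,dk$. A section $v$ over $G_Y/K_Y$ gives a left $N$-invariant section $v^\sharp(gnk)=\delta(g)k^{-1}v(g)$ over $G/K$. Since $\Omega\equiv\Omega_Y-2\rho_Y$ modulo $\fn\,U(\fg)$, we have $\cC v^\sharp=(\cC_Yv)^\sharp$. The function $gno\mapsto\log\delta(g)$ has gradient of constant length, so $v^\sharp$ grows at most exponentially when $v$ is bounded. By (H2), $e^{t\cC}v^\sharp=(e^{t\cC_Y}v)^\sharp$ for $v$ of compact support. Evaluating at $e$ we find
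\[
h_t^Y(g)=\delta(g)\int_Nh_t(gn)\,dn\qquad(g\in G_Y),
\]
the right side being continuous by (H1). Next,
\[
O_\gamma(E,t)=\int_{\Gamma_\gamma\backslash G_Y}\int_Nk_t^E(n^{-1}\gamma'n)\,dn\,dg,\qquad\gamma'=g^{-1}\gamma g .
\]
The map $n\mapsto\gamma'^{-1}n^{-1}\gamma'n$ is a diffeomorphism of $N$ with constant Jacobian $\cP_\gamma$, as one sees on the successive quotients of the central series. This change of variable gives the lemma.
\end{proof}

Let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

\begin{proposition}\label{orbital}
Let $\sigma$ be an irreducible $L$-module with highest weight $\xi-\rho$, and put $c=\xi(H)$. For $\gamma\neq e$, the integral $O_\gamma(\wh\sigma,t)$ vanishes unless $[\gamma]\in\cE_1(\Gamma)$, and in that case
\[
O_\gamma(\wh\sigma,t)=e^{t|\xi'|^2}\,g_t(\ell_\gamma)\,\frac{\ell_\gamma}{\mu_\gamma}\,\frac{e^{-c\ell_\gamma}\Lef_\gamma(\sigma)}{\cP_\gamma}.
\]
\end{proposition}

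\begin{proof}
By Lemma \ref{descent}, $O_\gamma(E,t)$ depends only on the class of $E$ in $R(K_Y)$. The first claim thus follows from Proposition \ref{ansatz}(iii).

Now let $Y=\ell_\gamma X_\kappa$. Then $G_Y=\exp(\R X_\kappa)\times M$ and $G_Y/K_Y=\R\times\wt X_M$, with coordinates $(x,y)$. As $X_\kappa$ is conjugate to $H$ in $G_\C$, we have $|\rho_Y|=\rho(H)$ and $\delta(\gamma)=e^{\rho(H)\ell_\gamma}$. By Proposition \ref{ansatz}(ii) we may replace $\wh\sigma$ by $\wedge_{-1}\fp_+^0\otimes\sigma$. On this bundle $\cC_Y=\partial_x^2+|\xi'|^2-\cD^2$, by \eqref{boxM}. The integral in Lemma \ref{descent} is therefore $e^{t|\xi'|^2}g_t(\ell_\gamma)A(t)$, where
\[
A(t)=\int_{\Gamma_\gamma\backslash(\R\times\wt X_M)}\str[me^{-t\cD^2}](y,y)\,dx\,dy .
\]

We claim that $A(t)$ is constant. Exponential maps do not decrease distances in nonpositive curvature, so the distance from $y$ to $my$ is at least a fixed positive multiple of the distance from $y$ to $\wt X_M^m$. By (H1), the integrand and its derivatives then have Gaussian decay in the distance from the compact set $X_\gamma$, whereas the volumes of tubes around $X_\gamma$ grow at most exponentially. Put $Q=m\cD e^{-t\cD^2}$. For an orthonormal frame $v_i$, acting by Clifford multiplication,
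\[
-2\,\partial_t\str[me^{-t\cD^2}](y,y)=\str[\cD Q+Q\cD](y,y)=\operatorname{div}\sum_i\str\bigl(v_i\cdot Q(y,y)\bigr)v_i .
\]
This vector field is $\Gamma_\gamma$-invariant and has the same decay, so Stokes' theorem gives $A'(t)=0$.

Let $t\to0$. By (H1) the complement of a neighbourhood of $X_\gamma$ contributes nothing to the limit. By (H3) the limit is $\int_{X_\gamma}dx\wedge\omega$, where $\omega$ is the Chern--Weil form occurring there. Integration along the flow gives $A(t)=(\ell_\gamma/\mu_\gamma)\int_{\wh X_\gamma}\omega$. Finally, $H$ acts on $\sigma$ by the scalar $c-\rho(H)$, so that $\delta(\gamma)^{-1}\int_{\wh X_\gamma}\omega=e^{-c\ell_\gamma}\Lef_\gamma(\sigma)$.
\end{proof}

\section{The identity contribution and the Elliptic Factor}

Let $d(\xi)=\prod_{\Delta^+}\langle\xi,\alpha\rangle/\langle\rho,\alpha\rangle$ be Weyl's dimension polynomial. It is skew under the full Weyl group and takes integer values on integral weights. Let $d(\partial)$ be the constant coefficient operator on $\fh$ with $d(\partial)e^\xi=d(\xi)e^\xi$, and let $g_t^\fh$ be the Euclidean heat kernel of $\fh\cong\fh^*$. A skew polynomial of degree at most $|\Delta^+|$ is a multiple of $d$. Comparing leading terms, we get
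\begin{equation}\label{hecke}
d(-\partial)g_t^\fh=(2t)^{-|\Delta^+|}\,d\cdot g_t^\fh .
\end{equation}

\begin{proposition}\label{diag}
For every $E\in R(K)$,
\begin{equation}\label{diagonal}
\vol(X)\,k_t^E(e)=\frac{\chi_a(X)}{|W_K|}\int_\fh\bigl(d(-\partial)g_t^\fh\bigr)\,\frac{D_c\,E}{D_n}\,dY .
\end{equation}
Moreover $\sum(-1)^qh^{0,q}=d(\Lambda)\,\chi_a(X,\F)$.
\end{proposition}

\begin{proof}
We may take $E$ to be a $K$-module, and we extend it holomorphically to $K_\C$. The invariant form defines a holomorphic bi-invariant metric on $G_\C$. Both $G$ and
\[
S=\{gg^*:g\in G_\C\}=\exp(i\fk\oplus\fp)
\]
are totally real submanifolds of maximal dimension on which this metric is real. So the holomorphic Laplacian of $G_\C$ restricts to $\Omega$ on $G$ and to the Laplace--Beltrami operator $\Delta_S$ on $S$. The space $S$ is Riemannian symmetric of noncompact type, and $S_K=\exp(i\fk)$ is totally geodesic in it. Hence the normal exponential map $K_\C\times_K\fp\to S$, $(k,Y)\mapsto ke^Yk^*$, is a diffeomorphism.

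\emph{Step 1: transfer to $S$.} For a smooth $K$-equivariant function $f:\fp\to\operatorname{End}E$, define functions on $G$ and on $S$ by
\[
f^G(k_1e^Yk_2)=k_2^{-1}f(Y)k_1^{-1}\quad(k_i\in K),\qquad
f^S(ke^Yk^*)=(k^*)^{-1}f(Y)k^{-1}\quad(k\in K_\C).
\]
We claim that
\begin{equation}\label{FJ}
\Omega f^G=\Delta_Sf^S\qquad\text{on }\exp\fp .
\end{equation}
Equivariant polynomials are $C^2$-dense on compact sets among such $f$, so we may suppose $f$ polynomial. Then $f^G$ extends holomorphically near any given point of $\exp\fp$. By analytic continuation its defining formula remains true for $k_1,k_2\in K_\C$ near $e$. The extension therefore agrees with $f^S$ on $S$ near that point, and \eqref{FJ} follows.

Let $f$ have compact support. Then $f^S$ grows at most exponentially. The group $K_\C$ acts isometrically on $S$, so the scalar heat flow preserves the transformation law of $f^S$. Thus $e^{t(\Delta_S+|\rho|^2)}f^S=f_t^S$ for some $f_t$ of at most exponential growth. By \eqref{FJ} and (H2), $f_t^G=e^{t\cC}f^G$. At the identity this says
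\[
\int_Gh_t(g)f^G(g)\,dg=\int_Sp_t(s)f^S(s)\,ds,
\]
where $p_t$ is the kernel of $e^{t(\Delta_S+|\rho|^2)}$ centred at $e$. Let $f$ run through a scalar radial approximation to the delta function of $\fp$, and take traces. Since $p_t$ is invariant under $s\mapsto s^{-1}$, we obtain
\begin{equation}\label{SK}
k_t^E(e)=\int_{S_K}p_t(s)\tr(s\mid E)\,ds .
\end{equation}

\emph{Step 2: evaluation.} The radial part of $\Delta_S+|\rho|^2$ is the Euclidean Laplacian of $\fh$ conjugated by $D_cD_n$. This leads to the classical formula [Ga]
\[
p_t(e^Y)=(4\pi t)^{-|\Delta^+|}\,g_t^\fh(Y)\prod_{\alpha\in\Delta^+}\frac{\alpha(Y)}{2\sinh(\alpha(Y)/2)}\qquad(Y\in\fh).
\]
The density of $S_K$ in polar coordinates is a constant times $D_c^2$. So by \eqref{SK} and \eqref{hecke}, formula \eqref{diagonal} holds with some constant $C_0$, independent of $E$ and $t$, in place of $\chi_a(X)$.

To find $C_0$, take $E=\wedge_{-1}\fp_+\otimes V$. Then $D_cE/D_n=\sum_{W_K}\eps(u)e^{u\Lambda}$, and integration by parts gives $\vol(X)k_t^E(e)=C_0\,d(\Lambda)e^{t|\Lambda|^2}$. By \eqref{box} and the McKean--Singer formula, the left side of \eqref{selberg} is $e^{t|\Lambda|^2}\sum(-1)^qh^{0,q}$. Letting $t\to0$ and using \eqref{bound}, we get $\sum(-1)^qh^{0,q}=C_0\,d(\Lambda)\dim F$. For trivial $V$ and $F$ this says $C_0=\chi_a(X)$.
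\end{proof}

For the rest of this section let $\sigma$, $\xi$ and $c$ be as in Proposition \ref{orbital}. Put $P(s)=d(\xi'+s\beta/2)$. This polynomial is odd, because $s_\beta$ fixes $\xi'$.

\begin{corollary}\label{identity}
$\vol(X)\,k_t^{\wh\sigma}(e)=\chi_a(X)\,e^{t|\xi'|^2}I_\sigma(t)$, where
\[
I_\sigma(t)=\int_0^\infty\bigl(P(\partial_x)g_t\bigr)(x)\,\frac{\cosh\,(c+1)x}{\sinh x}\,dx .
\]
\end{corollary}

\begin{proof}
Insert \eqref{lift2} in \eqref{diagonal}. The function \eqref{hecke} is skew and vanishes on the root hyperplanes, so the $|W_K|$ terms are integrable and have the same integral. Write $Y=xH+Y'$ with $Y'\perp H$. Then
\[
\frac{e^{\xi+\beta}}{1-e^\beta}=-e^{\xi'(Y')}\,\frac{e^{(c+1)x}}{2\sinh x},
\qquad
\int\bigl(d(-\partial)g_t^\fh\bigr)\,e^{\xi'(Y')}\,dY'=-e^{t|\xi'|^2}P(\partial_x)g_t .
\]
Since $P(\partial_x)g_t$ is odd, adding the contributions of $x$ and $-x$ gives the result.
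\end{proof}

Suppose that $\theta(t)$ has an asymptotic expansion in integral powers of $t$ at $0$ and is $O(e^{Ct})$ at infinity. For $\operatorname{Re}p>C$ define its zeta-regularized determinant by
\begin{equation}\label{Det}
\log\Det_\theta(p)=-\frac{d}{du}\Big|_{u=0}\,\frac{a^{-u}}{\Gamma(u)}\int_0^\infty t^{u-1}e^{-tp}\,\theta(t)\,dt ,
\end{equation}
the integral being continued from large $\operatorname{Re}u$. This is linear in $\theta$. If $\theta$ vanishes to infinite order at $0$, it equals $-\int_0^\infty e^{-tp}\theta(t)\,dt/t$. We shall also use the elementary integrals
\begin{equation}\label{subord}
\int_0^\infty e^{-ts^2}g_t(x)\,dt=\frac{e^{-sx}}{2s},\qquad
\int_0^\infty e^{-ts^2}g_t(x)\,\frac{dt}t=\frac{e^{-sx}}x\qquad(s,x>0).
\end{equation}
The \emph{elliptic factor} is $\cB_\sigma(s)=\Det_{I_\sigma}(s^2)$, defined at first for large real $s$. It does not depend on $\Gamma$ or $\F$.

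\begin{lemma}\label{elliptic}
With $\psi$ the logarithmic derivative of the gamma function,
\begin{equation}\label{logB}
\frac{\cB_\sigma'(s)}{\cB_\sigma(s)}=\frac{P(s)}2\Bigl[\psi\Bigl(\frac{s-c}2\Bigr)+\psi\Bigl(\frac{s+c+2}2\Bigr)\Bigr]+\text{a polynomial}.
\end{equation}
The function $\cB_\sigma$ is meromorphic on $\C$, with zeros and poles only in $(-\infty,|c|\,]$. Its order at $s=-c$ is $d(\xi)$ if $c>0$, and is $0$ if $c<0$.
\end{lemma}

\begin{proof}
Write $P(s)=sR(s^2)$. Since $\partial_x^2g_t=\partial_tg_t$ and $\partial_xg_t=-xg_t/2t$, we have
\[
I_\sigma=-R(\partial_t)J,\qquad J(t)=\frac1{2t}\int_0^\infty g_t(x)\,\frac{x\cosh\,(c+1)x}{\sinh x}\,dx .
\]
The function $tJ(t)$ is smooth on $[0,\infty)$, and its derivatives grow at most exponentially. So \eqref{Det} applies to $J$ and to its derivatives.

Put $\cL\theta=\partial_p\log\Det_\theta$. Whenever $t^j\theta$ is bounded near $0$, we have $(-\partial_p)^j\cL\theta=\int_0^\infty t^je^{-tp}\theta\,dt$. Integrating by parts with $j$ large shows that $\cL(\theta')\equiv p\,\cL\theta$ modulo polynomials. Hence $\cL I_\sigma\equiv-R(p)\,\cL J$. Next, use \eqref{subord} and the expansion
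\[
\frac{\cosh\,(c+1)x}{\sinh x}=\sum_{j\ge0}\bigl(e^{(c-2j)x}+e^{-(c+2+2j)x}\bigr).
\]
With $p=s^2$ they give
\[
-\partial_p\cL J=\int_0^\infty te^{-tp}J\,dt
=\frac1{4s}\sum_{j\ge0}\Bigl(\frac1{(s-c+2j)^2}+\frac1{(s+c+2+2j)^2}\Bigr).
\]
So $\cL J=-\frac14\bigl[\psi(\frac{s-c}2)+\psi(\frac{s+c+2}2)\bigr]+\text{const}$. As $\cB_\sigma'/\cB_\sigma=2s\,\cL I_\sigma$, this proves \eqref{logB}.

The two $\psi$-terms have simple poles at $c-2j$ and at $-c-2-2j$, for $j\ge0$. A pole of either term at $s_0$ contributes $-P(s_0)$ to the residue of \eqref{logB}. Since $c$ is an integer, $s_0=c+2l$ with $l\in\mathbb Z$, and $P(s_0)=d(\xi+l\beta)$ is an integer. Hence $\cB_\sigma$ is meromorphic. At $s=-c$ the second term is regular. The first has a pole there exactly when $c\ge0$, and it contributes $-P(-c)=d(\xi)$.
\end{proof}

\section{Torsion and the leading term}

For $E\in R(K)$, let $\Det_E(p)$ be the determinant \eqref{Det} of $\theta(t)=\Tr(e^{-t(|\Lambda|^2-\cC)}\mid E\otimes\F)$. If $E$ is a $K$-module, an eigenvalue $\eta$ of $|\Lambda|^2-\cC$ contributes the factor $a(\eta+p)$. After finitely many eigenvalues are removed, \eqref{Det} is holomorphic in as large a half-plane as we like. So $\Det_E$ is entire, with zeros exactly at the points $-\eta$. For virtual $E$ it is meromorphic, and
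\begin{equation}\label{lead}
\Det_E(p)\sim b(E)\,(ap)^{n(E)}\qquad(p\to0).
\end{equation}
Here $b:R(K)\to\C^\times$ and $n:R(K)\to\mathbb Z$ are homomorphisms from the additive group, and $n(E)$ is the virtual dimension of the kernel of $|\Lambda|^2-\cC$. By \eqref{box},
\begin{equation}\label{forms}
b(\wedge^q\fp_+\otimes V)={\det}'\square_q,\qquad n(\wedge^q\fp_+\otimes V)=h^{0,q}.
\end{equation}

For $w\in W_\kappa$ define the Selberg function $Z_w$ by
\[
\log Z_w(s)=-\sum_{[\gamma]\in\cE_1(\Gamma)}\Tr\varphi(\gamma)\,\frac{\Lef_\gamma(\sigma_w)}{\cP_\gamma}\,\frac{e^{-(s+c_w)\ell_\gamma}}{\mu_\gamma}.
\]

\begin{proposition}\label{Zw}
This series converges absolutely for large $\operatorname{Re}s$, and
\[
Z_w(s)=\Det_{\wh\sigma_w}(s^2-c_w^2)\;\cB_{\sigma_w}(s)^{-\chi_a(X,\F)} .
\]
\end{proposition}

\begin{proof}
Here $\xi=w\Lambda$, so $|\xi'|^2=|\Lambda|^2-c_w^2$. By Proposition \ref{orbital} and Corollary \ref{identity}, formula \eqref{selberg} becomes
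\begin{multline*}
e^{tc_w^2}\Tr(e^{-t(|\Lambda|^2-\cC)}\mid\wh\sigma_w\otimes\F)-\chi_a(X,\F)\,I_{\sigma_w}(t)\\
=\sum_{[\gamma]\in\cE_1(\Gamma)}\Tr\varphi(\gamma)\,\frac{\ell_\gamma}{\mu_\gamma}\,\frac{e^{-c_w\ell_\gamma}\Lef_\gamma(\sigma_w)}{\cP_\gamma}\,g_t(\ell_\gamma).
\end{multline*}
Apply \eqref{Det} at $p=s^2$, with $s$ real and large. By \eqref{bound}, on the right this is the integral against $-e^{-ts^2}dt/t$, and it converges even when every term is replaced by its absolute value. Integrating term by term with \eqref{subord} gives both assertions.
\end{proof}

Put
\[
\cB(z)=\prod_{w\in W_\kappa}\cB_{\sigma_w}(z-c_w)^{\eps(w)},\qquad
n_w=-\eps(w)\,n(\wh\sigma_w),\qquad
q_\lambda=\#\{\alpha\in\Delta_n^+:\langle\Lambda,\alpha\rangle>0\}.
\]
Let $k_\lambda\ne0$ be the leading Laurent coefficient of $\cB$ at $0$. It depends only on $\fg$, $\lambda$ and $a$. Let $\eta_w$ be the lowest eigenvalue of $|\Lambda|^2-\cC$ on the bundles that make up $\wh\sigma_w\otimes\F$.

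\begin{theorem}\label{main}
Let $G$, $V$, $\Gamma$ and $\varphi$ be as in \S\S1--2.

{\rm(i)} The series \eqref{Z} converges absolutely in a right half-plane.

{\rm(ii)} $Z_{\V,\F}$ continues meromorphically to $\C$ by
\begin{equation}\label{product}
Z_{\V,\F}(z)=\prod_{w\in W_\kappa}Z_w(z-c_w)^{-\eps(w)}
=\cB(z)^{\chi_a(X,\F)}\prod_{w\in W_\kappa}\Det_{\wh\sigma_w}(z^2-2c_wz)^{-\eps(w)} .
\end{equation}
It is holomorphic and nonzero at every $z$ off the slit $(-\infty,2\max|c_w|\,]$ for which $\operatorname{Re}(z^2-2c_wz)+\eta_w>0$ for all $w$.

{\rm(iii)} Suppose that $G$ has one class of cuspidal maximal parabolic subgroups, that is, that all roots have the same length, and that $\lambda+\rho$ is regular. Then
\[
Z_{\V,\F}(z)\sim\tau(X,\V,\F)^2\,k\,z^\nu\qquad(z\to0),
\]
where
\[
k=k_\lambda^{\chi_a(X,\F)}\prod_{w\in W_\kappa}(-2ac_w)^{n_w}
\]
and
\[
\nu=q_\lambda\,d(\lambda+\rho)\,\chi_a(X,\F)+\sum_q(-1)^qq\,h^{0,q}=\sum_q(-1)^q(q+q_\lambda)\,h^{0,q}.
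\]
\end{theorem}

\begin{proof}
By \eqref{kostant} and \eqref{chi}, $\log Z_{\V,\F}(z)=-\sum_w\eps(w)\log Z_w(z-c_w)$ term by term. So (i) and (ii) follow from Proposition \ref{Zw} and Lemma \ref{elliptic}.

In (iii), regularity gives $c_w=\frac12\langle\Lambda,w^{-1}\beta\rangle\ne0$. By \eqref{lead}, the last product in \eqref{product} is asymptotic to
\[
b(E)\,z^{n(E)}\prod_w(-2ac_w)^{n_w},\qquad E=-\sum_w\eps(w)\,\wh\sigma_w .
\]
Proposition \ref{ansatz}(iv) and \eqref{forms} give $b(E)=\tau(X,\V,\F)^2$ and $n(E)=\sum(-1)^qq\,h^{0,q}$.

By Lemma \ref{elliptic}, the order of $\cB$ at $0$ is $\sum_{c_w>0}\eps(w)\,d(w\Lambda)$. Each term of this sum equals $d(\Lambda)$. There are $q_\lambda$ terms, since $w\mapsto w^{-1}\beta$ is a bijection of $W_\kappa$ onto $\Delta_n^+$. This gives $k$ and the first formula for $\nu$. The second follows from Proposition \ref{diag}.
\end{proof}

Part (iv) of [M-S, Theorem 9.1] is the case $\chi_a(X)=0$ of the first formula for $\nu$.

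\begin{corollary}
In the situation of {\rm(iii)}, let $\F_1$ and $\F_2$ have the same rank. Then, as $z\to0$,
\[
\frac{Z_{\V,\F_1}(z)}{Z_{\V,\F_2}(z)}\sim
\Bigl(\frac{\tau(X,\V,\F_1)}{\tau(X,\V,\F_2)}\Bigr)^2\,z^{\nu_1-\nu_2}
\prod_{w\in W_\kappa}(-2ac_w)^{n_w(\F_1)-n_w(\F_2)},
\]
where $\nu_1-\nu_2=\sum(-1)^qq\,(h_1^{0,q}-h_2^{0,q})$. If $n_w(\F_1)=n_w(\F_2)$ for all $w$, the quotient is regular at $0$ and its value there is the squared ratio of the torsions.
\end{corollary}

\section{Concluding remarks}

\textbf{(1)} We compare our constants with those printed in [M-S, Theorem 9.1]. The product raised there to the power $-\chi_a(X,\F)$ and the integer $N_{e,\cE_2}+N_{e,P}$ stand for the leading coefficient and the order of the total elliptic factor, each split into a discrete series part and a principal series part. That factor corresponds to our $1/\cB$, whose leading coefficient is $1/k_\lambda$ and whose order is $-q_\lambda d(\Lambda)$. There remain two differences.

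First, the factor $\prod(-2ac_w)^{n_w}$, which comes from the substitution $p=z^2-2c_wz$, is absent from [M-S, Theorem 9.1 and Corollary 9.2]. It cannot be omitted. For a Riemann surface and trivial $\V$, the function $1/Z_{\V,\F}(2s)$ is Selberg's zeta function. For two flat bundles of equal rank the quotient of Selberg's functions is
\[
\det\bigl(\Delta_1+s(s-1)\bigr)\big/\det\bigl(\Delta_2+s(s-1)\bigr),
\]
where $\Delta_i\ge0$ is the Laplacian on $\F_i$ in curvature $-1$ (cf. [Sk]). Take $\varphi_1=1\oplus\chi$ and $\varphi_2=\chi\oplus\chi$, with $\chi$ a nontrivial character. The quotient is then negative for small $s>0$, so its leading coefficient is not a squared ratio of torsions.

Second, the printed $k$ contains factors involving $4\langle\lambda,\rho_n\rangle$. They arise because [M-S, Lemma 1.1(ii)] has the highest weight $\lambda^*$ of $V^*$ where \eqref{box} has $\lambda$, and $|\lambda+\rho|^2-|\lambda^*+\rho|^2=4\langle\lambda,\rho_n\rangle$. The canonical bundle, for which $\lambda=-2\rho_n$, decides between the two. There Kuga's lemma requires $\square_q=-a\Omega$, which is what \eqref{box} gives. With \eqref{box} these factors do not occur, and the relative formula needs no condition on $\langle\lambda,\rho_n\rangle$.

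\smallskip
\textbf{(2)} The appendix [Fr] asserts that the Ansatz fails for $SU(2,3)$, and for some weights of $SO_0(2,2n)$. Both arguments observe that the factor $\wedge_{-1}\fp_+^0$, or a twist of it by a character, lies in the image of $R(K)\to R(K_M)$, and then test the other factor alone. That test is sufficient but not necessary, since a product can lie in a subring when only one of its factors does. For $SO_0(2,2n)$ this can be seen in the notation of [Fr]. The image is shown there to contain every $\tau_{\mu,q+s}+\tau_{\mu^*,q-s}$, and
\[
\wedge_{-1}\fp_+^0\otimes\tau_{\mu,q}=\tau_{\mu,q}-\tau_{\mu,q-2}
=(\tau_{\mu,q}+\tau_{\mu^*,q})-(\tau_{\mu,q-2}+\tau_{\mu^*,q}).
\]
So the product always lies in the image, in agreement with Proposition \ref{ansatz}.

\smallskip
\textbf{(3)} Equality of root lengths was used only to obtain $W_K\beta=\Delta_n^+$. Parts (i) and (ii) of Theorem \ref{main} thus include $Sp(n,\R)$ and $SO_0(2,2n+1)$. This proves the statement proposed in [M-S, \S10(3)] for simple $G$ and torsion-free $\Gamma$. Regularity was used only to obtain $c_w\ne0$. If $c_w=0$, the factor $(-2ac_wz)^{n_w}$ in the leading term is replaced by $(az^2)^{n_w}$.

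\end{document}
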